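\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dG}{d\Gamma}
\newcommand{\hV}{\widehat{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Mean-field Limit\\ for Fermionic Mixed States}
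\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikter, Jak\v{s}i\'c, Porta, Saffirio and Schlein proved that the mean-field evolution of approximately quasi-free fermionic mixed states is described, for all times, by the Hartree-Fock equation. We give a short proof of their theorem, with the same rates and under weaker assumptions on the initial state. We write the generator of the fluctuation dynamics in terms of products of two density fluctuations, and we apply Gronwall's lemma to a power of the number of excitations capped at $N^{1/3}$. No auxiliary dynamics, norm approximation or bootstrap is needed.
\end{abstract}

\section{Introduction}

A gas of $N$ fermions occupying a volume of order one has kinetic energy at least of order $N^{5/3}$. In the mean-field regime the interaction energy is taken to be of the same size. In suitable units the dynamics is then governed by
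\begin{equation}\label{eq:schr}
i\e\partial_t\psi_t=\Big[\sum_{j=1}^N-\e^2\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j)\Big]\psi_t,\qquad \e=N^{-1/3}.
\end{equation}
For initial data close to a quasi-free state, the one-particle reduced density is expected to follow the Hartree-Fock equation
\begin{equation}\label{eq:HF}
i\e\partial_t\omega_t=[h_t,\omega_t],\qquad h_t=-\e^2\Delta+V*\rho_t-X_t,
\end{equation}
where $\rho_t(x)=N^{-1}\omega_t(x;x)$ and $X_t(x;y)=N^{-1}V(x-y)\,\omega_t(x;y)$.

\medskip

The first results in this scaling \cite{NS,Sp} concern the Vlasov equation, which is the limit of \eqref{eq:HF} as $\e\to0$. The quantum mean-field dynamics was derived in \cite{EESY} for analytic potentials and short times. For data close to a Slater determinant, it was derived for all times in \cite{BPS}, and by a counting method in \cite{PP}.

\medskip

At positive temperature the relevant quasi-free states are mixed. They were treated by Benedikter, Jak\v{s}i\'c, Porta, Saffirio and Schlein \cite{BJPSS}. Under semiclassical commutator bounds on the initial data, these authors showed that, at any fixed time, the reduced density differs from $\omega_t$ by $O(1)$ in Hilbert-Schmidt norm and by $O(N^{1/2})$ in trace norm. Their framework was later used for singular interactions \cite{CLS} and for extended gases \cite{FPS}. A counting method for purified mixed states appears in \cite{LW}; it concerns tensor product reference states and a fixed Planck constant.

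\medskip

The core of \cite{BJPSS} is a bound on the number $\cN$ of excitations of the quasi-free state. To obtain it, the generator of the fluctuation dynamics is put in normal order. Some of the resulting quartic terms prevent a Gronwall estimate for $\cN$ from closing, and they are dropped. This defines an auxiliary dynamics, which has to be constructed, estimated, and compared in norm with the true one. An induction then improves the bound on $\cN$ by a factor $N^{-1/3}$ at a time. A similar scheme is followed in \cite{MPS} for states with pairing.

\medskip

In this paper we replace these steps by two observations.

The first is that the generator need not be expanded. On the doubled Fock space describing mixed states, the interaction is a difference of squares of a left and a right density. It therefore factors into their difference times their sum. On states with $n\geq1$ excitations, the difference has size $n+\e\sqrt{Nn}$ and the centered sum has size $n+\sqrt{Nn}$. With the coupling constant $1/N$, the \emph{whole} generator is thus $O(\e n)$ as long as $n\leq\e^2N=N^{1/3}$.

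The second is that no estimate on the generator is needed for larger $n$. The weight $\min\{n,N^{1/3}\}^4$ is constant there, so Gronwall's lemma applies to it directly. The cap is removed by the elementary inequality
\begin{equation}\label{eq:elem}
x\leq\max\Big\{\min\{x,N^{1/3}\}^4,\ (x/N)^4\Big\},\qquad x\geq1,
\end{equation}
in which the first entry covers $x\leq N^{4/3}$ and the second covers $x\geq N^{4/3}$. The second entry is controlled by conservation of the number of physical particles.

\medskip

Several ingredients come from earlier work. Fluctuation dynamics go back to \cite{Hepp,RS} and, for fermions, to \cite{BPS}. From \cite{BJPSS} we take the setting, the commutator cancellation between left and right terms, the a priori bound of order $N$ on the number of excitations, and the use of Wick's theorem for higher reduced densities. The propagation of commutator bounds is due to \cite{BPS,BJPSS}; our proof is a variant of theirs using the phase space translations of \cite{W}. Weights that become constant above a power of $N$ belong to Pickl's counting method \cite{P}, and were used for Slater determinants in \cite{PP}. Expressing a pair interaction through Fourier modes of the density is also a familiar device, see for instance \cite{GP}. What appears to be new is the use of the factorization together with a capped weight and \eqref{eq:elem}, which removes the auxiliary dynamics at no loss in the rate. All estimates that we need are proved below.

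\section{Doubled Fock space, quasi-free states and main results}

{\it Fock space.} Let $\h=L^2(\bR^3)$ and let $\cF$ be the fermionic Fock space over $\h\oplus\h$, with vacuum $\Omega$. For $f\in\h$ and an operator $O$ on $\h$ we set
\[
a_l(f)=a(f\oplus0),\quad a_r(f)=a(0\oplus f),\quad \dG_l(O)=\dG(O\oplus0),\quad \dG_r(O)=\dG(0\oplus O).
\]
The annihilation operators are antilinear in $f$, obey the canonical anticommutation relations, and have norm $\|f\|$. We write $a_{x,\sigma}$, $\sigma=l,r$, for the associated operator-valued distributions. The number operator is $\cN=\dG_l(1)+\dG_r(1)$, and $\Pi_n$ projects onto the sector $\cN=n$. We denote by $\cF_0$ the space of vectors with finitely many nonzero components, and we let $\cD=\bigcap_mD(\cN^m)$. Finally, $\overline O$ and $O^T=\overline O^{\,*}$ are the complex conjugate and the transpose of $O$, and $e_p$ is multiplication by $e^{ip\cdot x}$.

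\medskip

{\it Mixed states and their evolution.} Since $\cF\simeq\cF(\h)\otimes\cF(\h)$, a unit vector $\psi\in\cF$ defines a mixed state on $\cF(\h)$ by restriction to the left factor, and every mixed state arises in this way. Its $k$-particle reduced density has the kernel
\[
\gamma^{(k)}_\psi(x_1,\dots,x_k;y_1,\dots,y_k)=\frac1{k!}\big\langle\psi,a^*_{y_1,l}\cdots a^*_{y_k,l}\,a_{x_k,l}\cdots a_{x_1,l}\,\psi\big\rangle .
\]
In particular $\tr O\gamma^{(1)}_\psi=\langle\psi,\dG_l(O)\psi\rangle$. The evolution \eqref{eq:schr} corresponds to $\psi\mapsto e^{-i\cL_Nt/\e}\psi$, with the Liouvillian
\[
\cL_N=\cH_l-\cH_r,\qquad \cH_\sigma=\dG_\sigma(-\e^2\Delta)+\frac1{2N}\int dxdy\,V(x-y)\,a^*_{x,\sigma}a^*_{y,\sigma}a_{y,\sigma}a_{x,\sigma}.
\]
As usual, the pair potential $V$ is real and even. We assume that
\begin{equation}\label{eq:V}
V(x)=\int dp\,\hV(p)\,e^{ip\cdot x},\qquad\int dp\,(1+|p|)^2|\hV(p)|<\infty .
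\end{equation}

\medskip

{\it Quasi-free states.} Let $0\leq\omega\leq1$ be an operator on $\h$ with $\tr\omega=N\geq1$, and let $u=\sqrt{1-\omega}$, $v=\sqrt\omega$. Note that $\|v\|_\HS=N^{1/2}$. The Araki-Wyss representation \cite{AW} provides a unitary $R$ on $\cF$, unique up to a phase, such that
\begin{equation}\label{eq:R}
R^*a_l(f)R=a_l(uf)-a_r^*(\overline{vf}),\qquad R^*a_r(\overline f)R=a_r(\overline{uf})+a_l^*(vf).
\end{equation}
This is the operator called $R_{\nu_N}$ in \cite{BJPSS}. Since $u^2+v^2=1$ and $uv=vu$, the relations \eqref{eq:R} remain true if $R$ is replaced by $R^*$ and $v$ by $-v$. The vector $R\Omega$ describes the quasi-free state with reduced densities\footnote{The factor $1/k!$ must be treated in the same way in $\gamma^{(k)}$ and in $\omega^{\wedge k}$. We include it in both; the proof in \cite{BJPSS} omits it from both.}
\[
\omega^{\wedge k}(x_1,\dots,x_k;y_1,\dots,y_k)=\frac1{k!}\sum_{\pi\in S_k}\sgn(\pi)\prod_{j=1}^k\omega(x_j;y_{\pi(j)}).
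\]

\medskip

{\it The Hartree-Fock flow.} The two potential terms in \eqref{eq:HF} are
\begin{equation}\label{eq:pot}
V*\rho_t=\frac1N\int dp\,\hV(p)\tr(e_{-p}\omega_t)\,e_p,\qquad X_t=X[\omega_t],\qquad X[A]:=\frac1N\int dp\,\hV(p)\,e_pAe_{-p}.
\end{equation}
They are bounded operators, depending linearly and continuously on the trace class operator $\omega_t$. Hence the integral form of \eqref{eq:HF} with $\omega_0=\omega$ has a unique global solution, continuous in trace norm, by the usual Picard iteration (see also \cite{BDF}). It is given by $\omega_t=U_t\omega U_t^*$, where $U_t$ is the unitary propagator of $i\e\partial_tU_t=h_tU_t$, $U_0=1$.

\medskip

{\it Main results.} The operator $\omega$ and the vector $\xi$ below may depend on $N$ in an arbitrary way.

\begin{thm}\label{thm:main}
Let $V$ satisfy \eqref{eq:V}. Let $0\leq\omega\leq1$ with $\tr\omega=N$, and suppose that
\begin{equation}\label{eq:sc}
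\|[v,x]\|_\HS+\|[v,\e\nabla]\|_\HS+\|[u,x]\|_\HS+\|[u,\e\nabla]\|_\HS\leq C_0\,\e N^{1/2}.
\end{equation}
For a unit vector $\xi\in\cF$, let $\gamma^{(k)}_t$ be the reduced densities of $\psi_t=e^{-i\cL_Nt/\e}R\xi$. Then, for all $t\in\bR$,
\[
\big\|\gamma^{(1)}_t-\omega_t\big\|_\HS+N^{-1/2}\tr\big|\gamma^{(1)}_t-\omega_t\big|\leq\exp\big(Ce^{c|t|}\big)\,\big\langle\xi,(\cN+1)^4\xi\big\rangle
\]
whenever the right hand side is finite. The constants $C,c$ depend only on $V$ and $C_0$.
\end{thm}

\begin{thm}\label{thm:maink}
In the same setting, for every $k\in\bN$ and with $C$ depending also on $k$,
\[
N^{-\frac{k-1}2}\big\|\gamma^{(k)}_t-\omega_t^{\wedge k}\big\|_\HS+N^{-k+\frac12}\tr\big|\gamma^{(k)}_t-\omega_t^{\wedge k}\big|\leq\exp\big(Ce^{c|t|}\big)\,\big\langle\xi,(\cN+1)^{8k}\xi\big\rangle .
\]
\end{thm}

These statements contain Theorems 2.1 and 2.2 of \cite{BJPSS}. There, $10$ and $10k$ moments of $\cN$ are required in place of $4$ and $8k$. It is also assumed there that $\xi=\chi(\cN\leq CN)\xi$, that $\tr(1-\Delta)\omega<\infty$ and that $V\in L^1(\bR^3)$. We do not use these three conditions.

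\medskip

For the proof we keep $R$ fixed and undo the Hartree-Fock flow. Let $\Gamma_t$ be the unitary on $\cF$ acting as $(U_t\oplus\overline U_t)^{\otimes n}$ on the $n$-th sector. We define the fluctuation dynamics by
\begin{equation}\label{eq:fluct}
\cU(t)=R^*\,\Gamma_t^*\,e^{-i\cL_Nt/\e}R,\qquad \xi_t=\cU(t)\xi,\qquad\text{so that}\quad\psi_t=\Gamma_tR\,\xi_t .
\end{equation}
In Section \ref{sec:gen} we write its generator in factorized form. In Section \ref{sec:growth} we bound the moments of $\cN$ in the state $\xi_t$, and in Section \ref{sec:proof} we deduce the two theorems. Appendix \ref{app} shows that the commutator bounds persist along the Hartree-Fock flow. Constants may change from line to line, and never depend on $N$, $t$ or $\xi$.

\section{Factorization of the generator}\label{sec:gen}

For a bounded operator $O$ on $\h$ we introduce the fluctuation operators
\[
\Phi_l(O)=R^*\dG_l(O)R-\tr O\omega,\qquad\Phi_r(O)=R^*\dG_r(O^T)R-\tr O\omega,\qquad\Phi_\pm=\Phi_l\pm\Phi_r,
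\]
and the seminorm
\[
\delta(O)=\|[O,u]\|_\HS+\|[O,v]\|_\HS .
\]

\begin{lem}\label{lem:Phi}
The operators $\Phi_\sigma(O)$, $\sigma=l,r$, are defined on $\cF_0$ and change the number of particles by at most two. They satisfy
\begin{align}
\|\Phi_\sigma(O)\Pi_n\|&\leq n\|O\|+\sqrt{n+2}\,\big(\|Ov\|_\HS+\|vO\|_\HS\big),\label{eq:Phi}\\
\|\Phi_-(O)\Pi_n\|&\leq2n\|O\|+2\sqrt{n+2}\;\delta(O).\label{eq:Phi-}
\end{align}
Moreover, for $m\in\bN$, $\xi\in D(\cN^m)$ and $R^\sharp\in\{R,R^*\}$,
\begin{equation}\label{eq:apriori}
\|(\cN+N)^mR^\sharp\xi\|\leq C_m\|(\cN+N)^m\xi\| .
\end{equation}
\end{lem}

\begin{proof}
For a Hilbert-Schmidt operator $K$ let $b^*(K)=\int dxdy\,K(x;y)\,a^*_{x,l}a^*_{y,r}$. Given an orthonormal basis $(f_i)$ of $\h$, its adjoint is $b(K)=\sum_ia_r(\overline{K^*f_i})\,a_l(f_i)$. By Cauchy-Schwarz,
\[
\|b(K)\xi\|\leq\sum_i\|K^*f_i\|\,\|a_l(f_i)\xi\|\leq\|K\|_\HS\|\cN^{1/2}\xi\| .
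\]
Taking adjoints, we see that both $b(K)\Pi_n$ and $b^*(K)\Pi_n$ have norm at most $\sqrt{n+2}\,\|K\|_\HS$. Also, $\|\dG(A)\Pi_n\|\leq n\|A\|$ for any bounded $A$ on $\h\oplus\h$.

We claim that, on $\cF_0$,
\begin{equation}\label{eq:quad}
\begin{split}
\Phi_l(O)&=\dG\big(uOu\oplus-(vOv)^T\big)-b^*(uOv)-b(uO^*v),\\
\Phi_r(O)&=\dG\big(-vOv\oplus(uOu)^T\big)-b^*(vOu)-b(vO^*u).
\end{split}
\end{equation}
If $O=|f\rangle\langle g|$, then $\dG_l(O)=a_l^*(f)a_l(g)$ and $\dG_r(O^T)=a_r^*(\overline g)a_r(\overline f)$. We insert \eqref{eq:R} and multiply out. In each case one term has to be reordered, and its anticommutator is $\langle vg,vf\rangle=\tr O\omega$. This gives \eqref{eq:quad} for $O$ of finite rank. For general $O$, apply this to $P_jOP_j$, with finite rank projections $P_j\uparrow1$. The right hand sides converge on $\cF_0$, because $v$ is Hilbert-Schmidt. The operators $\dG_l(P_jOP_j)$ and $\dG_r((P_jOP_j)^T)$ converge strongly on each sector. Hence $R\cF_0$ lies in the domains of $\dG_l(O)$ and $\dG_r(O^T)$, and \eqref{eq:quad} holds.

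Since $\|u\|,\|v\|\leq1$, \eqref{eq:Phi} follows from \eqref{eq:quad}. For \eqref{eq:Phi-}, we subtract the two lines and use, for $O$ and for $O^*$, the identity
\[
uOv-vOu=u[O,v]-v[O,u].
\]

To prove \eqref{eq:apriori}, let $S=R^*(\cN+N)R=\Phi_+(1)+3N$. By \eqref{eq:Phi}, $\|S\Pi_n\|\leq C(n+N)$. Thus $S^m$ changes the number of particles by at most $2m$, and $\|S^m\Pi_n\|\leq C_m(n+N)^m$. Each sector of $S^m\xi$ receives at most $4m+1$ contributions. For $\xi\in\cF_0$ we therefore have
\[
\|(\cN+N)^mR\xi\|^2=\|S^m\xi\|^2\leq(4m+1)\sum_n\|S^m\Pi_n\xi\|^2\leq C_m\|(\cN+N)^m\xi\|^2 .
\]
This extends to $D(\cN^m)$ by closure. For $R^*$, replace $v$ by $-v$.
\end{proof}

Both $\Gamma_t$ and $e^{-i\cL_Nt/\e}$ commute with $\cN$. By \eqref{eq:apriori}, the operators $R$, $R^*$ and $\cU(t)$ all leave $\cD$ invariant.

\begin{prp}\label{prp:gen}
For $\xi\in\cD$, the map $t\mapsto\xi_t$ is continuously differentiable and $i\e\partial_t\xi_t=\cG_t\xi_t$. Here $\cG_t$ is the symmetric operator on $\cD$ given by
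\begin{equation}\label{eq:gen}
\cG_t=\frac1{2N}\int dp\,\hV(p)\,\Phi_-(U_t^*e_pU_t)\,\Phi_+(U_t^*e_{-p}U_t)+\Phi_-(U_t^*Y_tU_t),\qquad Y_t=X_t-\frac{V(0)}{2N}.
\end{equation}
\end{prp}

\begin{proof}
The generator of $\Gamma_t$ is $\dG_l(h_t)-\dG_r(h_t^T)$. On each sector, this operator and $\cL_N$ are bounded perturbations, continuous in $t$, of $\cK=\dG_l(-\e^2\Delta)-\dG_r(-\e^2\Delta)$. Therefore $\Gamma_t^*e^{-i\cK t/\e}$ and $e^{i\cK t/\e}e^{-i\cL_Nt/\e}$ are strongly continuously differentiable on each sector, and their product satisfies
\[
i\e\partial_t\,\Gamma_t^*e^{-i\cL_Nt/\e}=\Gamma_t^*\,\cW_t\,e^{-i\cL_Nt/\e},\qquad\cW_t=\cL_N-\dG_l(h_t)+\dG_r(h_t^T).
\]
The kinetic terms cancel in $\cW_t$, and $\|\cW_t\Pi_n\|\leq C(n+1)^2$. By dominated convergence we may apply this identity to $R\xi\in\cD$. We obtain $\cG_t=R^*\Gamma_t^*\cW_t\Gamma_tR$, which is symmetric.

Let $n_\sigma(p)=\dG_\sigma(e_p)$. These operators commute with each other, and
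\[
\cH_\sigma=\dG_\sigma\Big(-\e^2\Delta-\frac{V(0)}{2N}\Big)+\frac1{2N}\int dp\,\hV(p)\,n_\sigma(p)\,n_\sigma(-p).
\]
Since $\hV$ is even, the integral of $\hV(p)[n_l(p)n_r(-p)-n_r(p)n_l(-p)]$ vanishes. With \eqref{eq:pot}, we find
\begin{align*}
\cW_t={}&\frac1{2N}\int dp\,\hV(p)\,\big[n_l(p)-n_r(p)\big]\big[n_l(-p)+n_r(-p)-2\tr(e_{-p}\omega_t)\big]\\
&+\dG_l(Y_t)-\dG_r(Y_t^T).
\end{align*}
Conjugation with $\Gamma_tR$ maps $\dG_l(O)-\tr O\omega_t$ to $\Phi_l(U_t^*OU_t)$, and $\dG_r(O^T)-\tr O\omega_t$ to $\Phi_r(U_t^*OU_t)$. Since $e_p^T=e_p$, this proves \eqref{eq:gen}.
\end{proof}

\section{Growth of the number of fluctuations}\label{sec:growth}

\begin{thm}\label{thm:growth}
Assume \eqref{eq:V} and \eqref{eq:sc}, and let $j\in\bN$. There are constants $c$ and $C=C_j$ such that, for all $\xi\in D(\cN^{2j})$ and $t\in\bR$,
\[
\big\langle\xi_t,(\cN+1)^j\xi_t\big\rangle\leq\exp\big(Ce^{c|t|}\big)\,\big\langle\xi,(\cN+1)^{4j}\xi\big\rangle .
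\]
\end{thm}

The assumption \eqref{eq:sc} enters only through the following one-particle estimate, which is proved in Appendix \ref{app}.

\begin{lem}\label{lem:prop}
Assume \eqref{eq:V} and \eqref{eq:sc}. Then $\delta(U_t^*e_pU_t)\leq Ce^{c|t|}(1+|p|)\,\e N^{1/2}$ for all $p\in\bR^3$ and $t\in\bR$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By truncating $\xi$ and using Fatou's lemma, we may assume that $\xi\in\cF_0$. Let $M=\e^2N=N^{1/3}$.

\medskip

{\it The generator on low sectors.} We claim that
\begin{equation}\label{eq:low}
\|\cG_t\Pi_n\|\leq Ce^{c|t|}\,\e\,(n+1)\qquad\text{if }n+1\leq M .
\end{equation}
For such $n$ we have $n+1\leq\e N^{1/2}\sqrt{n+1}$. Hence Lemmas \ref{lem:Phi} and \ref{lem:prop} give
\begin{align*}
\|\Phi_+(U_t^*e_{-p}U_t)\Pi_n\|&\leq CN^{1/2}\sqrt{n+1},\\
\|\Phi_-(U_t^*e_pU_t)\Pi_m\|&\leq Ce^{c|t|}(1+|p|)\,\e N^{1/2}\sqrt{n+1}\qquad\text{for }|m-n|\leq2 .
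\end{align*}
Multiplying these bounds and using \eqref{eq:V}, we obtain \eqref{eq:low} for the integral in \eqref{eq:gen}. For the remaining term, note that $\|X_t\|_\HS\leq CN^{-1}\|\omega_t\|_\HS\leq CN^{-1/2}$. Thus $\|Y_t\|$ and $\delta(U_t^*Y_tU_t)\leq4\|X_t\|_\HS$ are both bounded by $CN^{-1/2}\leq C\e$. By \eqref{eq:Phi-}, this term satisfies \eqref{eq:low} as well.

\medskip

{\it Gronwall estimate for the capped weight.} Let
\[
w(n)=\min\{n+1,M\}^{4j},\qquad F(t)=\langle\xi_t,w(\cN)\xi_t\rangle .
\]
The operator $\cG_t$ is symmetric and changes the number of particles by at most four. Therefore
\[
F'(t)=\frac2\e\im\big\langle w(\cN)\xi_t,\cG_t\xi_t\big\rangle=\frac2\e\sum_{n<m\leq n+4}\big(w(m)-w(n)\big)\im\big\langle\Pi_m\xi_t,\cG_t\Pi_n\xi_t\big\rangle .
\]
The terms with $n+1\geq M$ vanish, since then $w(m)=w(n)$. In the other terms \eqref{eq:low} applies, and
\[
0\leq w(m)-w(n)\leq(n+5)^{4j}-(n+1)^{4j}\leq C\,\frac{w(n)}{n+1}.
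\]
As $w$ is nondecreasing, it follows that
\[
|F'(t)|\leq Ce^{c|t|}\sum_{n<m\leq n+4}w(n)\,\|\Pi_m\xi_t\|\,\|\Pi_n\xi_t\|\leq Ce^{c|t|}F(t).
\]
By Gronwall's lemma,
\begin{equation}\label{eq:capped}
F(t)\leq\exp\big(Ce^{c|t|}\big)\,\big\langle\xi,(\cN+1)^{4j}\xi\big\rangle .
\end{equation}

\medskip

{\it Removal of the cap.} Raising \eqref{eq:elem} to the power $j$, we get
\[
\big\langle\xi_t,(\cN+1)^j\xi_t\big\rangle\leq F(t)+N^{-4j}\big\|(\cN+1)^{2j}\xi_t\big\|^2 .
\]
In \eqref{eq:fluct}, the two factors between $R^*$ and $R$ are unitary and commute with $\cN$. Two applications of \eqref{eq:apriori} thus give
\[
\big\|(\cN+1)^{2j}\xi_t\big\|\leq C\big\|(\cN+N)^{2j}\xi\big\|\leq CN^{2j}\big\|(\cN+1)^{2j}\xi\big\| .
\]
Together with \eqref{eq:capped}, this proves the theorem.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
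Let $O$ have finite rank. Put $\widetilde O=U_t^*OU_t$ and $s=\min\{\|O\|_\HS,N^{1/2}\|O\|\}$. Each of $\|\widetilde O\|$, $\|\widetilde Ov\|_\HS$ and $\|v\widetilde O\|_\HS$ is at most $s$, so \eqref{eq:Phi} gives $\|\Phi_l(\widetilde O)\Pi_n\|\leq3s(n+1)$. Since $\psi_t=\Gamma_tR\xi_t$,
\begin{align*}
\big|\tr O\big(\gamma^{(1)}_t-\omega_t\big)\big|=\big|\big\langle\xi_t,\Phi_l(\widetilde O)\xi_t\big\rangle\big|&\leq3s\sum_{|m-n|\leq2}(n+1)\|\Pi_m\xi_t\|\,\|\Pi_n\xi_t\|\\
&\leq Cs\,\big\langle\xi_t,(\cN+1)\xi_t\big\rangle .
\end{align*}
Both bounds now follow by duality from Theorem \ref{thm:growth} with $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maink}]
Let $\eta=\xi_t$ and $\mu=\langle\eta,(\cN+1)^{2k}\eta\rangle$. Conjugation with $U_t^{\otimes k}$ maps $\gamma^{(k)}_{R\eta}-\omega^{\wedge k}$ to $\gamma^{(k)}_t-\omega_t^{\wedge k}$. By Theorem \ref{thm:growth} with $j=2k$, it is enough to show that
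\begin{equation}\label{eq:static}
\big\|\gamma^{(k)}_{R\eta}-\omega^{\wedge k}\big\|_\HS\leq CN^{(k-1)/2}\mu,\qquad\tr\big|\gamma^{(k)}_{R\eta}-\omega^{\wedge k}\big|\leq CN^{k-1/2}\mu .
\end{equation}

{\it Normal ordering.} Choose an orthonormal basis of $\h$ with $\omega f_i=\lambda_if_i$. By \eqref{eq:R},
\[
c_i:=R^*a_l(f_i)R=\alpha_i-\sqrt{\lambda_i}\,\beta_i^*,\qquad\alpha_i=\sqrt{1-\lambda_i}\;a_l(f_i),\quad\beta_i=a_r(\overline{f_i}).
\]
The matrix of $k!\,\gamma^{(k)}_{R\eta}$ in this basis is $\langle\eta,c_{j_1}^*\cdots c_{j_k}^*c_{i_k}\cdots c_{i_1}\eta\rangle$, with row indices $i_1,\dots,i_k$. We expand the product and move all creation operators to the left. The only nonzero anticommutators that arise are $\{\sqrt{\lambda_j}\beta_j,\sqrt{\lambda_i}\beta_i^*\}=\lambda_i\delta_{ij}$, which are the matrix elements of $\omega$. The fully contracted terms add up to $k!\,\omega^{\wedge k}$.

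The number of other terms depends only on $k$. Up to a sign and to permutations of the row indices and of the column indices, each of them has the form $\omega^{\otimes(k-m)}\otimes E$ with $1\leq m\leq k$. Here $E$ acts on $\h^{\otimes m}$ and, for some $0\leq s,s'\leq m$,
\[
E=\big(1\otimes v^{\otimes s}\big)\,E_0\,\big(1\otimes v^{\otimes s'}\big),\qquad E_0(I,I';J,J')=\big\langle\alpha_J\beta_{I'}\eta,\ \alpha_I\beta_{J'}\eta\big\rangle .
\]
The multi-indices $I,I',J,J'$ have lengths $m-s$, $s$, $m-s'$, $s'$. We write $\alpha_I$, $\beta_I$, $\lambda_I$ for the products over the entries of a multi-index $I$. Since $\|\omega\|_\HS\leq N^{1/2}$ and $\tr\omega=N$, \eqref{eq:static} will follow from
\begin{equation}\label{eq:E}
\|E\|_\HS\leq\mu,\qquad\tr|E|\leq N^{m-1/2}\mu .
\end{equation}

{\it Bounds on $E$.} Let
\[
x(J')^2=\sum_I\|\alpha_I\beta_{J'}\eta\|^2,\qquad y(I')^2=\sum_J\|\alpha_J\beta_{I'}\eta\|^2 .
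\]
We have $\sum_i\alpha_i^*\alpha_i\leq\cN$ and $\sum_i\beta_i^*\beta_i\leq\cN$, and each product contains at most $2k$ annihilation operators. Hence $\sum_{J'}x(J')^2\leq\mu$ and $\sum_{I'}y(I')^2\leq\mu$. By Cauchy-Schwarz, $\|E\|_\HS\leq\|E_0\|_\HS\leq\mu$.

For fixed $I'$ and $J'$, the corresponding block of $E_0$ is a product of two Hilbert-Schmidt operators, with norms $x(J')$ and $y(I')$. Summing the trace norms of the blocks, we find
\[
\tr|E|\leq\sum_{I',J'}\sqrt{\lambda_{I'}\lambda_{J'}}\;y(I')\,x(J')\leq N^{(s+s')/2}\mu .
\]
This proves \eqref{eq:E} if $s<m$. If $s=m$, then $\tr|E|\leq\|v^{\otimes m}\|_\HS\|E_0\|_\HS\leq N^{m/2}\mu$, which is also sufficient.
\end{proof}

\appendix

\section{Propagation of the commutator bounds}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
For $z=(p,q)\in\bR^6$ let $T_z=\exp(ip\cdot x+\e q\cdot\nabla)$. This unitary operator equals $e_p\,e^{\e q\cdot\nabla}$ up to a phase, and
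\begin{equation}\label{eq:weyl}
T_z\,e_k\,T_z^*=e^{i\e k\cdot q}e_k,\qquad e^{i\e s\Delta}\,T_{(p,q)}\,e^{-i\e s\Delta}=T_{(p,q-2sp)} .
\end{equation}
Define
\[
\delta_t(O)=\delta(U_t^*OU_t)=\big\|[O,\sqrt{1-\omega_t}]\big\|_\HS+\big\|[O,\sqrt{\omega_t}]\big\|_\HS,\qquad\kappa(t)=\sup_z\frac{\delta_t(T_z)}{1+|z|}.
\]
Since $e_p=T_{(p,0)}$, it suffices to prove that $\kappa(t)\leq Ce^{c|t|}\e N^{1/2}$.

In the definition of $\delta$ we may replace $u$ by $1-u$, which is Hilbert-Schmidt with $\|1-u\|_\HS\leq\|v\|_\HS$. Thus $\kappa(t)\leq4N^{1/2}$, and $\kappa$ is measurable as a supremum of continuous functions. For self-adjoint $Q$ and bounded $A$, Duhamel's formula gives $\|[e^{iQ},A]\|_\HS\leq\|[Q,A]\|_\HS$. Therefore \eqref{eq:sc} implies $\kappa(0)\leq C\e N^{1/2}$.

Fix $z=(p,q)$ and $t\geq0$; negative times are treated in the same way. For $0\leq s\leq t$, let
\[
z_s=(p,q_s),\qquad q_s=q+2(t-s)p,\qquad S_s=U_s^*T_{z_s}U_s .
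\]
By \eqref{eq:weyl}, $S_s=(e^{-i\e s\Delta}U_s)^*\,T_{z_0}\,(e^{-i\e s\Delta}U_s)$. The kinetic energy thus drops out of the derivative of $S_s$. With $B_s=V*\rho_s-X_s$ we have, in the strong sense,
\[
i\e\partial_sS_s=U_s^*D_sU_s\,S_s,\qquad D_s=T_{z_s}B_sT_{z_s}^*-B_s .
\]
For $A\in\{v,1-u\}$ it follows that $i\e\partial_s(S_s^*AS_s)=S_s^*[A,U_s^*D_sU_s]S_s$ in Hilbert-Schmidt norm. Since $\|[S_s,A]\|_\HS=\|S_s^*AS_s-A\|_\HS$, integration gives
\begin{equation}\label{eq:duh}
\delta_t(T_z)\leq\delta_0(T_{z_0})+\frac1\e\int_0^tds\,\delta_s(D_s).
\end{equation}
By \eqref{eq:pot} and \eqref{eq:weyl},
\[
D_s=\frac1N\int dk\,\hV(k)\tr(e_{-k}\omega_s)\big(e^{i\e k\cdot q_s}-1\big)e_k-X\big[T_{z_s}\omega_sT_{z_s}^*-\omega_s\big].
\]
In the first term we use $|\tr(e_{-k}\omega_s)|\leq N$. In the second we use the bounds $\delta_s(X[A])\leq4\|X[A]\|_\HS\leq CN^{-1}\|A\|_\HS$ and $\|[T_{z_s},\omega_s]\|_\HS\leq2\|[T_{z_s},\sqrt{\omega_s}]\|_\HS$. With \eqref{eq:V} and $N^{-1}\leq\e$, we obtain
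\[
\delta_s(D_s)\leq\e|q_s|\int dk\,|\hV(k)|\,|k|\,\delta_s(e_k)+\frac CN\,\delta_s(T_{z_s})\leq C\e\,(1+|z_s|)\,\kappa(s).
\]
Finally, $1+|z_s|\leq e^{2(t-s)}(1+|z|)$. Inserting these estimates in \eqref{eq:duh} and taking the supremum over $z$, we arrive at
\[
e^{-2t}\kappa(t)\leq\kappa(0)+C\int_0^tds\,e^{-2s}\kappa(s).
\]
Gronwall's lemma gives $\kappa(t)\leq e^{(C+2)t}\kappa(0)$, which completes the proof.
\end{proof}

\end{document}
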